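\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\bW{\mathbb{W}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\sa{{\sf a}}
\def\sK{{\sf K}}
\def\sL{{\sf L}}
\def\sR{{\sf R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Measurable coefficients and transport noise]
{Parabolic equations with measurable coefficients and transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that second order parabolic equations and systems in non-divergence
form become uniquely solvable in $W^2_p$, $1<p<\infty$, once a sufficiently
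strong Stratonovich transport noise is added. The dimension is arbitrary, and
the leading coefficients are only assumed to be nonrandom, bounded, measurable,
and elliptic. As a consequence, the martingale problem with any such scalar
coefficients is well posed in almost every Brownian frame of large intensity.
\end{abstract}

\maketitle

\section{Introduction}

How rough can the leading coefficients of the equation
\begin{equation}\label{eq:det}
u_t=a^{\alpha\beta}(t,x)u_{x^\alpha x^\beta}+b^\alpha u_{x^\alpha}+cu+f
\end{equation}
be if it is to have a Sobolev space theory? Kim and Krylov \cite{KK} showed that
for $p>2$ they may be measurable in $x^1$ and VMO in the other variables. For
$p=2$ they may be arbitrary functions of $(t,x^1)$. Here we show that
\emph{all} regularity assumptions can be exchanged for noise. We consider
\begin{equation}\label{eq:spde}
du=(a^{\alpha\beta}(t,x)u_{x^\alpha x^\beta}+b^\alpha u_{x^\alpha}+cu+f)\,dt
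+\Lambda u_{x^\alpha}\circ dw^\alpha_t ,
\end{equation}
where $w$ is a $d$-dimensional Wiener process and $u$ may be vector-valued. Our
main result is that \eqref{eq:spde} is uniquely solvable in $W^2_p$ for every
bounded measurable elliptic $a(t,x)$, provided that $\Lambda$ exceeds a number
determined by $p$, the dimensions, and the ellipticity constant.

The theory of \eqref{eq:det} with VMO coefficients goes back to \cite{CFL},
\cite{BC}. Measurability in $t$ was allowed in \cite{Kr07} and, for systems, in
\cite{DK}. For the developments that followed \cite{KK} see \cite{DKr} and the
survey \cite{Do}. Some restriction on $a$ cannot be avoided. Ural'tseva
\cite{Ur} gave counterexamples to $W^2_p$-estimates, and Nadirashvili \cite{Na}
showed that for $d\ge3$ even the martingale problem can have several solutions.
For $d=1$ solvability can fail if $p\notin[3/2,3]$ (Krylov \cite{Kr16}), and
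Dong and Li \cite{DL} recently showed that the a priori estimate can fail for
every $p\ne2$.

The $L_p$-theory of stochastic equations has inherited these restrictions. It
requires $a$ to be continuous or VMO in $x$ (see \cite{Kr99}, \cite{Kr09},
\cite{PV}), and treats the gradient noise as a term to be controlled. For scalar
divergence form equations with measurable coefficients, H\"older estimates in
the presence of transport noise are proved in \cite{ASV}.

That transport noise can also repair an ill-posed problem was discovered by
Flandoli, Gubinelli, and Priola \cite{FGP} for the transport equation. The work
closest to ours is that of Beck and Flandoli \cite{BF}. They added the noise in
\eqref{eq:spde} to linear divergence form systems with measurable coefficients
and obtained, for large $\Lambda$, regularity of the \emph{mean} $Eu$. Our
estimates concern $u$ itself and its second derivatives. They also supply
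existence and uniqueness, since systems in non-divergence form have neither an
energy estimate nor a maximum principle to start from. Averaging along irregular
paths was developed in \cite{CG}, and in \cite{BH} it yields weak existence for
It\^o equations with singular diffusion coefficients and additive fractional
noise. Brownian noise has the same scaling as \eqref{eq:det}, so in our problem
nothing is gained by passing to small scales.

We use Bony's paraproduct \cite{Bo} to split $a^{\alpha\beta}u_{x^\alpha x^\beta}$
in two. In the first part the coefficients oscillate more slowly than the
solution, and this part is invertible for any measurable $a$. The second part is
not small, but we show that it becomes small after the heat equation is solved
with it as the free term. The reason is that, in the frame moving with the noise,
the solution at frequency $2^k$ can be predicted a time $4^{-k}/\Lambda$ ahead,
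whereas the coefficients at that frequency cannot. Conditioning on an earlier time
is an idea familiar from the stochastic sewing lemma \cite{Le}. The sum over $k$
is controlled by a Carleson measure estimate. Only $p=2$ has to be treated in
this way, and the other exponents follow by interpolation.

Section \ref{sec:main} states the results and derives their consequences.
Section \ref{sec:avg} contains the averaging lemma, and Section \ref{sec:aux}
deals with the paraproduct equation. The two solvability theorems are proved in
Section \ref{sec:proof}.

We write $\bR^d_T=(0,T)\times\bR^d$, denote by $v_x$ and $v_{xx}$ the collections
of first and second spatial derivatives, and sum over repeated indices
$\alpha,\beta$. The letter $N$ stands for constants that may change from line to
line. They never depend on $\Lambda$.

\section{Main results}\label{sec:main}

Let $(\Omega,\cF,P)$ be a complete probability space with a complete
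right-continuous filtration $\cF_t$, $t\ge0$. Put $E_t=E(\,\cdot\,|\cF_t)$ for
$t\geq0$ and $E_t=E_0$ for $t<0$. Fix $T\in(0,\infty)$ and an integer $m\ge1$.
By $\bL_p$ we denote the space of $\bC^m$-valued functions in
$L_p(\Omega\times\bR^d_T)$ that are predictable in $(\omega,t)$, and we set
$$
\bW_p=\{v:\ v,v_t,v_x,v_{xx}\in\bL_p,\ v(0,\cdot)=0\}.
$$

\begin{assumption}\label{as:coef}
The $a^{\alpha\beta}$ are nonrandom Borel functions on $\bR^{d+1}$ whose values are
complex $m\times m$ matrices. For some $\delta\in(0,1)$,
\begin{equation}\label{eq:ell}
|a^{\alpha\beta}|\le\delta^{-1},\qquad
\Re\,(a^{\alpha\beta}e,e)\,\vartheta_\alpha\vartheta_\beta\ge\delta|\vartheta|^2|e|^2
\quad\text{for all }\vartheta\in\bR^d,\ e\in\bC^m.
\end{equation}
The matrices $b^\alpha$ and $c$ are predictable functions of $(\omega,t,x)$ bounded
by a constant $K$.
\end{assumption}

The noise will act either in all directions or in all directions but one.
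Accordingly we write $x=(y,x')$ with $x'\in\bR^{d'}$, where either $d'=d$ and $y$
is absent, or $d'=d-1$ and $y=x^1$.

\begin{assumption}\label{as:noise}
The process $Z_t$ is continuous, adapted, and $\bR^{d'}$-valued. For
$0\le s<t\le T$, $\varphi\in C^1_b(\bR^{d'})$, and every first order partial
derivative $D_\beta$,
\begin{equation}\label{eq:noise}
|E_s(D_\beta\varphi)(Z_t)|^2\le\frac{E_s|\varphi(Z_t)|^2}{\Lambda^2(t-s)}
\quad\text{(a.s.)}.
\end{equation}
\end{assumption}

This assumption holds for $Z=\pm\Lambda w$, where $w$ is an $\cF_t$-Wiener process.
Indeed, Gaussian integration by parts gives
$$
E_s(D_\beta\varphi)(Z_t)=\Lambda^{-2}(t-s)^{-1}E_s[\varphi(Z_t)(Z_t^\beta-Z_s^\beta)],
$$
and one applies the Cauchy--Schwarz inequality.

We study the equation in the moving frame:
\begin{equation}\label{eq:main}
v_t=A^{\alpha\beta}v_{x^\alpha x^\beta}+b^\alpha v_{x^\alpha}+cv+f,
\qquad A(t,x)=a(t,y,x'+Z_t).
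\end{equation}

\begin{theorem}\label{th:main}
Let $d'=d$ and $p\in(1,\infty)$. There is a $\Lambda_0=\Lambda_0(d,m,\delta,p)$ with
the following property. If Assumptions \ref{as:coef} and \ref{as:noise} hold with
$\Lambda\ge\Lambda_0$, then for every $f\in\bL_p$ equation \eqref{eq:main} has a
unique solution $v\in\bW_p$, and
\begin{equation}\label{eq:est}
\|v\|_{\bL_p}+\|v_t\|_{\bL_p}+\|v_{xx}\|_{\bL_p}\le N\|f\|_{\bL_p},
\end{equation}
where $N=N(d,m,\delta,p,K,T)$. If $b=0$ and $c=0$, the bound for $v_t$ and
$v_{xx}$ holds with $N=N(d,m,\delta,p)$.
\end{theorem}

As usual, \eqref{eq:spde} is understood in the sense of distributions and in the
It\^o form
\begin{equation}\label{eq:ito}
du=\big(a^{\alpha\beta}u_{x^\alpha x^\beta}+\tfrac12\Lambda^2\Delta u
+b^\alpha u_{x^\alpha}+cu+f\big)\,dt+\Lambda u_{x^\alpha}\,dw^\alpha_t .
\end{equation}

\begin{corollary}\label{cor:spde}
Let $p\in(1,\infty)$, $\Lambda\ge\Lambda_0$, and let Assumption \ref{as:coef} hold.
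For every $f\in\bL_p$, equation \eqref{eq:spde} with zero initial data has a
unique solution such that $u,u_x,u_{xx}\in\bL_p$. Moreover,
$$
E\int_0^T\|u(t,\cdot)\|^p_{W^2_p}\,dt\le N(d,m,\delta,p,K,T)\,
E\int_0^T\|f(t,\cdot)\|_{L_p}^p\,dt.
$$
\end{corollary}

\begin{proof}
By the It\^o--Wentzell formula for distributions \cite{Kr11}, $u$ solves
\eqref{eq:ito} if and only if $v(t,x)=u(t,x-\Lambda w_t)$ solves \eqref{eq:main}
with $Z=-\Lambda w$ and with $b,c,f$ shifted in the same way. Such shifts preserve
$\bL_p$-norms.
\end{proof}

In particular, if $p>d+2$, then by the parabolic embedding theorem $u_x$ is almost
surely H\"older continuous in $x$ with exponent $1-(d+2)/p$.

\begin{remark}
For large $\Lambda$ the leading matrix in \eqref{eq:ito} has small relative
oscillation. Nevertheless, Corollary \ref{cor:spde} is not a perturbation of the
constant coefficient theory, because the stochastic term cancels
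$\frac12\Lambda^2\Delta u$ exactly. In fact the corollary is false for predictable
$a$, however large $\Lambda$ is. Coefficients of the form $a(t,x+\Lambda w_t)$
turn \eqref{eq:main} back into \eqref{eq:det}, to which the counterexamples of
\cite{DL} apply.
\end{remark}

For scalar equations and $p=2$ one direction can be left without noise. The next
theorem is the counterpart of \cite[Theorem 2.2]{KK}, where all the
$a^{\alpha\beta}$ are independent of $x'$. We keep this requirement only for
$a^{11}$.

\begin{theorem}\label{th:tan}
Let $d'=d-1\ge1$ and $m=1$. Suppose that $a$ is real and symmetric and that
$a^{11}$ depends only on $(t,x^1)$. Then the assertions of Theorem \ref{th:main}
hold for $p=2$, with $\Lambda_0=\Lambda_0(d,\delta)$.
\end{theorem}

We turn to diffusion processes. The following result should be compared with the
example in \cite{Na}.

\begin{theorem}\label{th:mart}
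Let $m=1$, let $a$ be real and symmetric and satisfy Assumption \ref{as:coef}, and
let $\Lambda\ge\Lambda_0(d,1,\delta,d+1)$. Then for almost every $\omega$ the
martingale problem for the operator
$$
a^{\alpha\beta}(t,x+\Lambda w_t(\omega))D_\alpha D_\beta
$$
has exactly one solution for each starting point $(s,x)\in[0,\infty)\times\bR^d$.
\end{theorem}

\begin{proof}
Existence holds for all bounded measurable uniformly elliptic coefficients
\cite[Section 2.6]{Kr80}. To prove uniqueness, fix an integer $T$. The process
$\tilde w_t=w_{T-t}-w_T$, $t\le T$, is a Wiener process in its own filtration.
Apply Theorem \ref{th:main} to $a(T-t,x)$, $Z=\Lambda\tilde w$, and to each $f$ in
a countable dense subset of $L_{d+1}(\bR^d_T)$. Then reverse time and translate
$x$ by $\Lambda w_T$. We find that for almost every $\omega$ the operator
$$
L=\partial_t+a^{\alpha\beta}(t,x+\Lambda w_t(\omega))D_\alpha D_\beta
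$$
maps $\{u\in W^{1,2}_{d+1}(\bR^d_T):u(T,\cdot)=0\}$ onto a dense subset of
$L_{d+1}(\bR^d_T)$.

Fix an $\omega$ for which this is true for all $T$. Let $X$ be a solution of the
martingale problem starting from $(s,x)$ with $s<T$, and let $\mathbf E$ be the
corresponding expectation. By Krylov's estimate and It\^o's formula
\cite[Sections 2.3 and 2.10]{Kr80}, the functional
$$
g\mapsto\mathbf E\int_s^Tg(t,X_t)\,dt
$$
is bounded on $L_{d+1}(\bR^d_T)$ and equals $-u(s,x)$ for $g=Lu$. Hence it is the
same for all solutions. Since the paths are continuous, the one-dimensional
distributions of $X$ are determined for every starting point. This implies
uniqueness \cite[Theorem 6.2.3]{SV}.
\end{proof}

We do not determine the best $\Lambda_0$. The last theorem of this section shows
that a lower bound on $\Lambda$ is indeed needed, and that for $d\geq2$ the number
$\Lambda_0$ grows at least like $\sqrt p$ as $p\to\infty$.

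\begin{theorem}\label{th:nec}
Let $d\ge2$, $m=1$, $p>2$, and
\begin{equation}\label{eq:nec}
\frac{2\delta^{-1}+\Lambda^2}{2\delta+\Lambda^2}\ge\frac{p(p+1)}{(p-1)(p-2)}.
\end{equation}
Then the conclusion of Corollary \ref{cor:spde} fails for this $\Lambda$.
\end{theorem}

\begin{proof}
Suppose that it holds. Take $b=0$, $c=0$, a smooth real symmetric $a$, and
$\bar u\in C_0^\infty(\bR^d_T)$. Put $\tilde a=a+\frac12\Lambda^2I$ and
$f=\bar u_t-\tilde a^{\alpha\beta}\bar u_{x^\alpha x^\beta}$. If $u$ solves
\eqref{eq:ito}, then $Eu$ solves the same deterministic equation as $\bar u$, so
$Eu=\bar u$. Therefore
\begin{equation}\label{eq:mean}
\|\bar u_{xx}\|_{L_p}\le N\|\bar u_t-\tilde a^{\alpha\beta}\bar u_{x^\alpha x^\beta}\|_{L_p}.
\end{equation}
By mollification, \eqref{eq:mean} extends to measurable $a$.

We now use an example of the type found in \cite{Ur}. Let $r=|(x^1,x^2)|$,
$\gamma=2-2/p$, and $U=r^{\gamma-2}((x^1)^2-(x^2)^2)$. Let $\tilde a$ have the
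eigenvalue $\mu$ in the radial direction of the $(x^1,x^2)$-plane and the
eigenvalue $\nu$ in the orthogonal directions. Then
$\tilde a^{\alpha\beta}U_{x^\alpha x^\beta}=0$ for $r>0$ if
$\mu\gamma(\gamma-1)=\nu(4-\gamma)$, that is, if $\mu/\nu$ equals the right side of
\eqref{eq:nec}. By \eqref{eq:nec}, this can be achieved with $a$ satisfying
\eqref{eq:ell}. Multiply $U$ by a fixed cut-off function that equals one near some
point with $r=0$, and by a standard cut-off function that vanishes for
$r\le\varepsilon$ and equals one for $r\ge2\varepsilon$. As
$\varepsilon\downarrow0$, the right side of \eqref{eq:mean} stays bounded, while
the left side grows like $|\log\varepsilon|^{1/p}$. This is a contradiction.
\end{proof}

\section{Averaging in $L_2$}\label{sec:avg}

From now on we treat two cases together: case (a), which is the setting of Theorem
\ref{th:main}, and case (b), which is that of Theorem \ref{th:tan}. Fourier
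transforms and convolutions are taken in $x'$ only, and $\xi\in\bR^{d'}$ is the
dual variable. Let $\cH$ be the $L_2$-space in the remaining variables $(t,y)$,
$t\in(0,T)$. By $v_{xx'}$ we mean those second derivatives of $v$ in which at
least one differentiation is in $x'$. In case (a) we have $v_{xx'}=v_{xx}$.

Take a smooth, radial, radially nonincreasing function $\zeta$ that equals one for
$|\xi|\le1$ and zero for $|\xi|\ge2$. For $k\in\mathbb Z$ let $S_k$ be the operator
with symbol $\zeta(2^{-k}\xi)$. The operator $V_k=S_k-S_{k-1}$ has a symbol
$\varphi_k\ge0$ supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, and
$\sum_k\varphi_k=1$ for $\xi\ne0$.

The coefficients need a smoothing that keeps them elliptic. Let $\rho\ge0$ be an
even Schwartz function with integral one whose spectrum lies in the unit ball, and
put
$$
\chi=\hat\rho+(1-\hat\rho)\zeta(\cdot/\varepsilon),\qquad 0<\varepsilon<1/2 .
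$$
Then $\chi$ is supported in the unit ball and equals one near the origin. Its
kernel is real and differs from $\rho$ by $O(\varepsilon)$ in $L_1$. Let $P_k$ have
the symbol $\chi(2^{-k}\xi)$, and set $Q_k=P_k-P_{k-1}$. We fix
$\varepsilon=\varepsilon(d,\delta)$ so small that all $P_kA$ satisfy \eqref{eq:ell}
with $\delta/2$ in place of $\delta$.

For an integer $n\ge2$, to be chosen in Section \ref{sec:aux}, define
$$
\Pi v_{xx}=\sum_j(P_{j-n}A^{\alpha\beta})V_jv_{x^\alpha x^\beta},\qquad
\Gamma v_{xx}=A^{\alpha\beta}v_{x^\alpha x^\beta}-\Pi v_{xx}.
$$
The $j$th term of $\Pi v_{xx}$ has its spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$.
By the Littlewood--Paley inequalities, $\Pi$ and $\Gamma$ are therefore bounded in
$L_q(\bR^d_T)$, $1<q<\infty$, uniformly in $\omega$. In case (b) we have
$P_kA^{11}=a^{11}$, so that $\Gamma v_{xx}$ involves only $v_{xx'}$.

We shall use the following standard fact, which combines the Carleson measure
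property of bounded functions with Carleson's embedding theorem (see
\cite[Chapter II, \S2, and Chapter IV, \S4]{St}). Let $\eta$ be a Schwartz function
on $\bR^{d'}$ with zero integral, let $\eta_k=2^{kd'}\eta(2^k\cdot)$, and let
$l\in\mathbb Z$. Then
\begin{equation}\label{eq:carl}
\sum_k\|(\eta_k*B)\,S_{k+l}g\|^2_{L_2(\bR^{d'})}
\le N(\eta,l,d')\|B\|^2_{L_\infty}\|g\|^2_{L_2(\bR^{d'})}.
\end{equation}

In the next lemma $\sR$ is a nonrandom operator that acts componentwise and is
given by $\widehat{\sR g}(\xi)=\sR_\xi\hat g(\xi)$, where the $\sR_\xi$ are
operators on $\cH$. We assume that, for some $N_0$ and $\kappa\in(0,1/2]$ and for
all time intervals $I$,
\begin{equation}\label{eq:R}
\|\sR_\xi\|\le N_0,\qquad\|\sR_\xi1_I\|\le N_0(|I|\,|\xi|^2)^\kappa .
\end{equation}
Here $1_I$ is the operator of multiplication by the indicator of $I$. Until the end
of the section, the norm of a random field without a subscript is that of
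$L_2(\Omega\times\bR^d_T)$.

\begin{lemma}\label{lem:avg}
Let Assumptions \ref{as:coef} and \ref{as:noise} hold with $\Lambda\ge1$. Then for
every $v\in\bW_2$
$$
\|\sR\,\Gamma v_{xx}\|\le N\Lambda^{-\kappa}(\|v_t\|+\|v_{xx}\|),
$$
where $N=N(d,m,\delta,n,N_0,\kappa)$.
\end{lemma}

\begin{proof}
It is enough to consider one term of $\Gamma v_{xx}$. So let $A$ be a single scalar
entry of the coefficients, and let $h=v_{x^\alpha x^\beta}$ be scalar, with
$x^\beta$ one of the variables $x'$. Assume that $\|v_t\|+\|v_{xx}\|\le1$, and
extend $v$ by zero for $t<0$. By duality we have to show that
$$
J:=E\int_{\bR^d_T}(\Gamma h)\,\bar\phi\,dx\,dt,\qquad\phi:=\sR^*\psi,
$$
satisfies $|J|\le N\Lambda^{-\kappa}$ whenever $\|\psi\|\le1$. The function $\psi$
need not be adapted.

By density we may assume that the spectra of $v$ and $\psi$ lie in a compact subset
of $\{\xi\ne0\}$. We may also assume that $\psi$ is a finite sum of products of a
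random variable and a nonrandom function. Then the conditional expectations below
have jointly measurable versions.

{\em Step 1: decomposition.} Since $\chi=1$ near the origin,
$A-P_{j-n}A=\sum_{k>j-n}Q_kA$ when tested against an integrable function with
bounded spectrum. Hence
$$
J=\sum_kE\int_{\bR^d_T}(Q_kA)(S_{k+n-1}h)\,\bar\phi\,dx\,dt,
$$
where only finitely many terms are nonzero. The product of the first two factors is
$\cF_t$-measurable and has its spectrum in $\{|\xi|\le2^{k+n+1}\}$. Thus
\begin{equation}\label{eq:J}
J=\sum_kE\int_{\bR^d_T}(Q_kA)H_k\bar\Phi_k\,dx\,dt,
\end{equation}
where
$$
H_k(t)=S_{k+n-1}h(t),\qquad\Phi_k(t)=S_{k+n+1}E_t\phi(t).
$$
Take $\theta\in(0,1]$, put $\tau_k=\theta4^{-k}$, and introduce the
$\cF_{t-\tau_k}$-measurable predictions
$$
H_k^-(t)=H_k(t-\tau_k),\qquad\Phi_k^-(t)=S_{k+n+1}E_{t-\tau_k}\phi(t).
$$
For a sequence $F_k$ of random fields write $\tn{F_k}^2=\sum_k\|F_k\|^2$.

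{\em Step 2: the predictions are accurate.} We claim that
\begin{equation}\label{eq:pred}
\tn{H_k-H_k^-}+\tn{\Phi_k-\Phi_k^-}\le N\theta^\kappa .
\end{equation}
Fix $\xi$ and $\tau>0$, and set $g=v-v(\cdot-\tau)$. Then
$$
\|\widehat{g_{x^\alpha}}\|_\cH^2
\le\|\hat g\|_\cH\,\|\widehat{g_{x^\alpha x^\alpha}}\|_\cH
\le2\tau\|\widehat{v_t}\|_\cH\,\|\widehat{v_{xx}}\|_\cH .
$$
It follows that
\begin{equation}\label{eq:hinc}
\|\hat h-\hat h(\cdot-\tau)\|_\cH^2
\le\tau|\xi|^2\big(\|\widehat{v_t}\|^2_\cH+\|\widehat{v_{xx}}\|^2_\cH\big).
\end{equation}

Next, for $l\ge0$ let $I_l=(l\tau,(l+1)\tau]$ and
$\mathcal D_l=E_{(l+1)\tau}-E_{(l-1)\tau}$. For $t\in I_l$ the operator
$E_t-E_{t-\tau}$ is an orthogonal projection in $L_2(\Omega)$ onto a subspace of the
range of $\mathcal D_l$. Since $\sR$ is nonrandom, it commutes with $\mathcal D_l$.
Using \eqref{eq:R}, we get
\begin{equation}\label{eq:phiinc}
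\begin{aligned}
E\|(E_t-E_{t-\tau})\hat\phi(t)\|_\cH^2
&\le\sum_lE\|1_{I_l}\sR_\xi^*\mathcal D_l\hat\psi\|_\cH^2\\
&\le N_0^2(\tau|\xi|^2)^{2\kappa}\sum_lE\|\mathcal D_l\hat\psi\|^2_\cH\\
&\le2N_0^2(\tau|\xi|^2)^{2\kappa}E\|\hat\psi\|_\cH^2 .
\end{aligned}
\end{equation}
For every $\sigma>0$,
\begin{equation}\label{eq:geom}
\sum_{k:\,|\xi|\le2^{k+n+2}}(4^{-k}|\xi|^2)^\sigma\le N(n,\sigma).
\end{equation}
Take $\tau=\tau_k$ in \eqref{eq:hinc} and \eqref{eq:phiinc}, sum with the help of
\eqref{eq:geom}, and integrate in $\xi$. This proves \eqref{eq:pred}. Inequality
\eqref{eq:geom} with $\sigma=1$ also gives
\begin{equation}\label{eq:grad}
\tn{2^{-k}D_{x'}H_k^-}+\tn{2^{-k}D_{x'}\Phi_k^-}\le N.
\end{equation}

{\em Step 3: Carleson bounds.} Let $\eta$ be as in \eqref{eq:carl} and put
$C_k=\eta_k*A$. For fixed $(\omega,t,y)$ apply \eqref{eq:carl} to $g=h(t)$ and to
$g=E_t\phi(t)$. After integration we obtain the bounds for the first two terms in
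\begin{equation}\label{eq:C}
\tn{C_kH_k}+\tn{C_k\Phi_k}+\tn{C_kH_k^-}+\tn{C_k\Phi_k^-}\le N.
\end{equation}
The bounds for the other two follow from these, from \eqref{eq:pred}, and from
$|C_k|\le N$.

In particular, \eqref{eq:C} holds for $C_k=Q_kA$. Substitute into \eqref{eq:J} the
identity
$$
H_k\bar\Phi_k=(H_k-H_k^-)\bar\Phi_k+H_k^-\overline{(\Phi_k-\Phi_k^-)}
+H_k^-\overline{\Phi_k^-}.
$$
By \eqref{eq:pred}, \eqref{eq:C}, and the Cauchy--Schwarz inequality, the first two
terms contribute at most $N\theta^\kappa$.

{\em Step 4: the noise.} Denote the contribution of the third term by $J'$. Define
$\eta$ by
$$
\hat\eta(\xi)=-|\xi|^{-2}(\chi(\xi)-\chi(2\xi)).
$$
This function is smooth and has compact support not containing the origin. With
$C_k=\eta_k*A$ we have $Q_kA=4^{-k}\Delta_{x'}C_k$. Integration by parts gives
$$
J'=-\sum_kE\int_{\bR^d_T}2^{-k}D_{x'}C_k\cdot
2^{-k}D_{x'}\big(H_k^-\overline{\Phi_k^-}\big)\,dx\,dt .
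$$
The second factor vanishes for $t<\tau_k$ and is $\cF_{t-\tau_k}$-measurable for
$t\geq\tau_k$. So we may replace the first factor by its conditional expectation.
Now
$$
C_k(t,x)=(\eta_k*a)(t,y,x'+Z_t),
$$
and $\eta_k*a$ is nonrandom. Hence \eqref{eq:noise} yields
$$
|E_{t-\tau_k}2^{-k}D_{x'}C_k(t,x)|^2
\le\frac{d'}{\Lambda^2\theta}\,E_{t-\tau_k}|C_k(t,x)|^2 .
$$
We apply the product rule and the Cauchy--Schwarz inequality, and use once more
that $H_k^-$ and $\Phi_k^-$ are $\cF_{t-\tau_k}$-measurable. The result is
$$
|J'|\le\frac N{\Lambda\sqrt\theta}
\Big(\tn{C_kH_k^-}\,\tn{2^{-k}D_{x'}\Phi_k^-}
+\tn{C_k\Phi_k^-}\,\tn{2^{-k}D_{x'}H_k^-}\Big).
$$
By \eqref{eq:grad} and \eqref{eq:C}, the expression in parentheses is at most $N$.
Altogether,
$$
|J|\le N(\theta^\kappa+\Lambda^{-1}\theta^{-1/2}).
$$
Choosing $\theta=1/\Lambda$ finishes the proof.
\end{proof}

\section{Auxiliary results for the paraproduct equation}\label{sec:aux}

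This section is deterministic: $\omega$ is fixed, and the noise plays no role.

We first record the form of the result of Kim and Krylov needed in case (b). Write
$\hat D=(D_y,\mathrm i\xi)$ for the gradient after the Fourier transform. For a real
symmetric matrix $\sa(t,y)$ that satisfies \eqref{eq:ell} with $\delta/2$, let
$$
\sL_\xi=\partial_t-\sa^{\alpha\beta}\hat D_\alpha\hat D_\beta,\qquad\xi\ne0 .
$$
Theorem 3.2 of \cite{KK}, after time reversal, states in particular that
$$
\|u_t\|_{L_2}+\|u_{xx}\|_{L_2}\le
N\|u_t-\sa^{\alpha\beta}u_{x^\alpha x^\beta}\|_{L_2}
\quad\text{for }u\in W^{1,2}_2(\bR^{d+1}).
$$
Apply it to products of a function of $(t,y)$ and a function of $x'$ whose spectrum
concentrates at $\xi$. This gives
\begin{equation}\label{eq:KK}
\|u_t\|+\|u_{yy}\|+|\xi|\,\|u_y\|+|\xi|^2\|u\|\le N(d,\delta)\|\sL_\xi u\|
\end{equation}
in the norm of $L_2(\bR^2)$. By the method of continuity, $\sL_\xi$ is invertible,
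also within the class of functions vanishing for $t\le t_0$, for any $t_0$.
Consequently $\sL_\xi$ is invertible on $(0,T)\times\bR$ with zero initial data,
and \eqref{eq:KK} holds in the norm of $\cH$.

\begin{lemma}\label{lem:para}
Let $p\in(1,\infty)$ in case (a), and let $p=2$ in case (b). There are $n\ge2$ and
$N$, depending only on $d,m,\delta,p$, such that for all
$v\in W^{1,2}_p(\bR^d_T)$ with $v(0,\cdot)=0$,
$$
\|v_{xx}\|_{L_p(\bR^d_T)}\le N\|v_t-\Pi v_{xx}\|_{L_p(\bR^d_T)}.
$$
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $n$. Put $F=v_t-\Pi v_{xx}$ and
$h_i=V_iv_{xx}$. Fix $j$ and a point $x_0'$, and freeze the coefficients there:
$$
\sa(t,y,\xi)=\sum_i\varphi_i(\xi)\,(P_{i-n}A)(t,y,x_0'),\qquad
\sL_\xi=\partial_t-\sa^{\alpha\beta}\hat D_\alpha\hat D_\beta .
$$
In case (a), $\hat D=\mathrm i\xi$. Being a convex combination, $\sa$ satisfies
\eqref{eq:ell} with $\delta/2$. Also $|D_\xi^\gamma\sa|\le N|\xi|^{-|\gamma|}$ for
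every multi-index $\gamma$.

Only the terms of $\Pi v_{xx}$ with $|i-j|\le2$ survive the application of $V_j$.
Therefore
$$
\sL_\xi\widehat{V_jv}=\varphi_j\hat G,\qquad
G=\sum_{|i-j|\le2}(V_iF+B_ih_i),
$$
where $B_i=P_{i-n}A-(P_{i-n}A)|_{x'=x_0'}$. Since $A$ is bounded,
\begin{equation}\label{eq:B}
|B_i|\le N2^{i-n}|x'-x_0'|.
\end{equation}
Thus
\begin{equation}\label{eq:rep}
h_j(\cdot,x_0')=\int_{\bR^{d'}}\sK(x_0'-x')\,G(\cdot,x')\,dx',
\end{equation}
where the operator-valued kernel $\sK$ has the Fourier transform
$\varphi_j\hat D^2\sL_\xi^{-1}$.

{\em Case (a).} Here $\sL_\xi^{-1}g(t)=\int_0^tU(t,s,\xi)g(s)\,ds$, where $U$ is the
fundamental matrix of the ordinary differential equation
$U_t=-\sa^{\alpha\beta}\xi_\alpha\xi_\beta U$. Ellipticity gives
$|U|\le e^{-\delta|\xi|^2(t-s)/2}$. Differentiate the equation in $\xi$ and use
variation of constants. By induction on $|\gamma|$, on the support of $\varphi_j$,
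$$
|D^\gamma_\xi U|\le N2^{-j|\gamma|}(1+4^j(t-s))^{|\gamma|}e^{-\delta|\xi|^2(t-s)/2}.
$$
Hence $\sK(x)$ is an integral operator in time whose kernel is bounded by
$$
N\,4^je^{-\delta4^j(t-s)/16}\,2^{jd}(1+2^j|x|)^{-d-2},\qquad s<t.
$$
Let $M_t$ and $M_x$ be the Hardy--Littlewood maximal operators in $t$ and in $x$,
with functions extended by zero for $t\notin(0,T)$. From \eqref{eq:B} and
\eqref{eq:rep} we get
$$
|h_j(t,x_0)|\le N\sum_{|i-j|\le2}M_tM_x\big(|V_iF|+2^{-n}|h_i|\big)(t,x_0)
$$
for every $x_0$. Take the $\ell_2$-norm in $j$ and then the $L_p$-norm. The
Fefferman--Stein vector-valued maximal inequality \cite[Chapter II, \S1]{St},
applied in $t$ and in $x$, and the Littlewood--Paley inequalities give
\begin{equation}\label{eq:abs}
\|v_{xx}\|_{L_p}\le N\|F\|_{L_p}+N2^{-n}\|v_{xx}\|_{L_p}.
\end{equation}

{\em Case (b).} Differentiate the identity $\sL_\xi\sL_\xi^{-1}=1$ in $\xi$ and use
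\eqref{eq:KK}. By induction, the norm of $D_\xi^\gamma(\hat D^2\sL_\xi^{-1})$ as an
operator on $\cH$ is at most $N|\xi|^{-|\gamma|}$. Hence
$$
\|\sK(x')\|\le N2^{jd'}(1+2^j|x'|)^{-d'-2},
$$
and \eqref{eq:B} and \eqref{eq:rep} imply
$$
\|h_j(\cdot,x_0')\|_\cH\le N\sum_{|i-j|\le2}
M_{x'}\big(\|V_iF\|_\cH+2^{-n}\|h_i\|_\cH\big)(x_0').
$$
Square this, integrate in $x_0'$, and sum over $j$. We obtain \eqref{eq:abs} with
$p=2$.

In both cases it remains to choose $n$ so that $N2^{-n}\le1/2$ in \eqref{eq:abs}.
\end{proof}

We now specify the operator $\sR$ to be used in Lemma \ref{lem:avg}. Set
$$
L_*=\partial_t-\Delta\quad\text{in case (a)},\qquad
L_*=\partial_t-a^{11}(t,y)D_y^2-\Delta_{x'}\quad\text{in case (b)}.
$$
Both operators are nonrandom. Let $L_*^{-1}$ be the solution operator on $\bR^d_T$
with zero initial data. By the classical theory of the heat equation in case (a),
and by \eqref{eq:KK} in case (b),
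\begin{equation}\label{eq:star}
\|v_t\|_{L_p}+\|v_{xx}\|_{L_p}\le N\|L_*v\|_{L_p}\qquad\text{if }v(0,\cdot)=0,
\end{equation}
with $N$ independent of $T$. Here $1<p<\infty$ in case (a) and $p=2$ in case (b).

\begin{lemma}\label{lem:R}
The operator $\sR=\Delta_{x'}L_*^{-1}$ satisfies \eqref{eq:R} with $N_0$ and $\kappa$
depending only on $d$ and $\delta$. In case (a) one can take $\kappa=1/2$.
\end{lemma}

\begin{proof}
In case (a), $-\sR_\xi$ is the convolution in time with
$|\xi|^2e^{-|\xi|^2t}1_{t>0}$. This function has $L_1$-norm one and $L_2$-norm at
most $|\xi|$. Both bounds follow from Young's inequality and
$\|1_Ig\|_{L_1}\le|I|^{1/2}\|g\|_{L_2}$.

In case (b) the first bound is part of \eqref{eq:KK}. For the second one we use the
Meyers-type perturbation argument (cf.\ \cite[Section 2]{Kr16}). By scaling we may
take $|\xi|=1$. Let $u$ solve
$$
u_t=a^{11}u_{yy}-u+g\quad\text{in }\bR^2,
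$$
where $g\in L_2(\bR^2)$ vanishes for $t\notin I$. Put
$$
\bar a=\frac{\delta+\delta^{-1}}2,\qquad\lambda=\frac{1-\delta^2}{1+\delta^2},
$$
so that $|a^{11}/\bar a-1|\le\lambda<1$. The operator
$\mathcal K=\bar aD_y^2(\partial_t-\bar aD_y^2+1)^{-1}$ has norm at most one in
$L_2(\bR^2)$. It is bounded in $Y_q:=L_q(\bR;L_2(\bR))$ for $1<q<\infty$ by
\cite{dS}. By interpolation, its norm in $Y_q$ is less than $1/\lambda$ for some
$q=q(\delta)\in(1,2)$.

The function $G=u_t-\bar au_{yy}+u$ satisfies $G=g+(a^{11}/\bar a-1)\mathcal KG$. The
Neumann series for $G$ converges both in $L_2$ and in $Y_q$. Hence
$$
\|G\|_{Y_q}\le N\|g\|_{Y_q}\le N|I|^{1/q-1/2}\|g\|_{L_2}.
$$
Finally,
$$
\|u(t)\|_{L_2(\bR)}\le\int_{-\infty}^te^{-(t-s)}\|G(s)\|_{L_2(\bR)}\,ds,
$$
so $\|u\|_{L_2}\le N\|G\|_{Y_q}$ by Young's inequality. This proves \eqref{eq:R} with
$\kappa=1/q-1/2$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:tan}}\label{sec:proof}

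Fix $n$ as in Lemma \ref{lem:para}, and let $\Lambda\ge1$. In this section
$\|\cdot\|$ is the norm of $L_p(\Omega\times\bR^d_T)$, with $p=2$ in case (b). For
$v\in\bW_p$ put
$$
[v]=\|v_t\|+\|v_{xx}\|,\qquad z=L_*^{-1}\Gamma v_{xx}.
$$

\begin{lemma}\label{lem:z}
There are $N$ and $\sigma>0$, depending only on $d,m,\delta,p$, such that
$$
\|z_{xx'}\|\le N\Lambda^{-\sigma}[v].
$$
\end{lemma}

\begin{proof}
In case (a) consider the linear operator
$$
\mathcal TG=\sR\,\Gamma(L_*^{-1}G)_{xx}.
$$
For every $q\in(1,\infty)$ it maps $\bL_q$ into $L_q(\Omega\times\bR^d_T)$ with a norm
independent of $\Lambda$ and $T$, since each of its factors is bounded for each
$\omega$. The operator $L_*^{-1}$ preserves predictability, so it maps $\bL_2$ into
$\bW_2$. By Lemmas \ref{lem:avg} and \ref{lem:R}, the norm of $\mathcal T$ on $\bL_2$
is at most $N\Lambda^{-1/2}$.

The $\bL_q$ are the Lebesgue spaces of one measure space, whose $\sigma$-field is
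the product of the predictable and the Borel ones. So the Riesz--Thorin theorem
applies, and the norm of $\mathcal T$ on $\bL_p$ is at most $N\Lambda^{-\sigma}$ for
some $\sigma=\sigma(p)>0$. Since $\Delta z=\mathcal TL_*v$, we conclude that
$$
\|z_{xx}\|\le N\|\Delta z\|\le N\Lambda^{-\sigma}[v].
$$

In case (b), Lemmas \ref{lem:avg} and \ref{lem:R} give
$\|\Delta_{x'}z\|\le N\Lambda^{-\kappa}[v]$, and \eqref{eq:star} gives
$\|z_{xx}\|\le N[v]$. By Parseval's identity,
$$
\|z_{xx'}\|^2\le N\|\Delta_{x'}z\|\,\|z_{xx}\|\le N\Lambda^{-\kappa}[v]^2 .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:tan}]
Take $v\in\bW_p$ and first let $f=v_t-A^{\alpha\beta}v_{x^\alpha x^\beta}$. Then
$v_t-\Pi v_{xx}=f+\Gamma v_{xx}=f+L_*z$. Hence
$$
(v-z)_t-\Pi(v-z)_{xx}=f+(L_*z-z_t+\Pi z_{xx}).
$$
The expression in parentheses has norm at most $N\|z_{xx'}\|$, because in case (b)
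the two terms $a^{11}z_{yy}$ cancel. Applying Lemma \ref{lem:para} for each
$\omega$, we get
$$
\|v_{xx'}\|\le\|(v-z)_{xx}\|+\|z_{xx'}\|\le N\|f\|+N\|z_{xx'}\|.
$$
Likewise, $L_*v-f$ involves only $v_{xx'}$. By \eqref{eq:star} and Lemma
\ref{lem:z},
$$
[v]\le N\|f\|+N\|v_{xx'}\|\le N\|f\|+N\Lambda^{-\sigma}[v].
$$
Choose $\Lambda_0\ge1$ so that $N\Lambda_0^{-\sigma}\le1/2$. For
$\Lambda\ge\Lambda_0$ we obtain
\begin{equation}\label{eq:apriori}
[v]\le N(d,m,\delta,p)\,\|v_t-A^{\alpha\beta}v_{x^\alpha x^\beta}\| .
\end{equation}

Now let $v\in\bW_p$ solve \eqref{eq:main}. Estimate \eqref{eq:apriori} holds with the
same constant on every interval $(0,s)$, $s\le T$. Denote the corresponding norms
by $\|\cdot\|_s$. Using $\|v_x\|_s\le\varepsilon\|v_{xx}\|_s+N(\varepsilon)\|v\|_s$
with small $\varepsilon$, we find
$$
\|v_t\|_s^p+\|v_{xx}\|_s^p\le N\|f\|^p+N\|v\|_s^p .
$$
Since $E\|v(s,\cdot)\|^p_{L_p}\le T^{p-1}\|v_t\|_s^p$, Gronwall's inequality yields
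\eqref{eq:est}. This also proves uniqueness.

For $r\in[0,1]$ the coefficients $ra+(1-r)I$, $rb$, and $rc$ satisfy our hypotheses
with the same $\delta$ and $K$, so \eqref{eq:est} holds for them uniformly in $r$.
For $r=0$ we have the heat equation, which is solvable in $\bW_p$ for every
$f\in\bL_p$. The method of continuity gives solvability for $r=1$. Both theorems
are proved.
\end{proof}

\end{document}
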